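\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[lmargin=2.5cm,tmargin=2cm,bmargin=2cm,rmargin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{{\R^n}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\CZ}{\mathrm{CZ}}

\begin{document}

\title{Sharp kernel conditions for Calder\'on--Zygmund type operators on $h^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $0<p\le1$ we determine exactly which moduli of smoothness of the kernel make the cancellation condition of Dafni, Lau, Picon and Vasconcelos equivalent to boundedness on $h^p(\Rn)$, both for inhomogeneous Calder\'on--Zygmund operators and for their strongly singular versions. Smoothness is needed only in the $L^1$ sense, even when $p=1$. For strongly singular operators we reach the critical exponent, on $h^p(\Rn)$ and on $H^p(\Rn)$, and show that it cannot be lowered.
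\end{abstract}

\maketitle

\section{Introduction}

The usual proof that a singular integral $T$ is bounded on the Hardy space $H^p(\Rn)$, $0<p\le1$, shows that $T$ sends atoms to molecules in the sense of Taibleson and Weiss \cite{TW}. Smoothness of the kernel makes the image of an atom decay, and the conditions $T^*(x^\alpha)=0$, $|\alpha|\le\gamma_p:=n(1/p-1)$, make its moments vanish. In Goldberg's local spaces $h^p(\Rn)$ \cite{Go} the moments need only be small. In exchange, the kernel has to decay faster at infinity, because large atoms have no cancellation.

For $n/(n+1)<p<1$, molecules with small moments were introduced by Komori \cite{Ko} and applied to inhomogeneous Calder\'on--Zygmund operators by Ding, Han and Zhu \cite{DHZ}; see also Bui and Ly \cite{BL}. Dafni, Lau, Picon and Vasconcelos \cite[Theorem 5.3]{DLPV1} considered all $0<p\le 1$. Their kernels decay like $|x-y|^{-n-\mu}$ and are smooth of order $\delta$ in an $L^s$ sense, where
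\[
\min\{\mu,\delta\}>\gamma_p,\qquad 1\le s\le2,\qquad p<s .
\]
They proved that $T$ is bounded on $h^p$ if the functions $T^*[(\cdot-z)^\alpha]$ satisfy a Campanato estimate on balls centered at $z$, recalled below as condition \eqref{C}. In \cite{DLPV2} they proved the converse. Lau and Vasconcelos \cite{LV} replaced differences of the kernel by polynomial approximation in the mean, still with $p<s$ and with a power to spare. For $p=1$, Ky \cite{Ky} obtained the criterion, on RD-spaces, when both the decay and the smoothness of the kernel are of log-Dini type.

Less is known about the strongly singular operators of \'Alvarez and Milman \cite{AM}, which depend on two further parameters $\sigma$ and $\beta$. Boundedness on $H^p$ \cite{AM,VP} and on $h^p$ \cite[Theorem 5.8]{DLPV1} has been obtained for $p_0<p\le1$, where
\begin{equation}\label{p0}
\frac1{p_0}=\frac12+\frac{\beta\,(\delta/\sigma+n/2)}{n\,(\delta/\sigma-\delta+\beta)} .
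\end{equation}
Vasconcelos and Picon \cite[Section 1]{VP} list three open problems: the critical case $p=p_0$, the case $p=s=1$, and whether the strongly singular H\"ormander condition alone suffices. For $\sigma=1$ the last one was answered negatively in \cite{YYD}.

Our purpose is to find the exact hypotheses for these theorems. We measure the smoothness of the kernel by an arbitrary modulus $\omega$ in place of $t^\delta$, and its decay by an arbitrary nonincreasing function $\theta$ in place of $t^{-n-\mu}$. Put $w_j=2^{j\gamma_p}\omega(2^{-j})$. In Theorem~\ref{thm-main} we show that \eqref{C} characterizes boundedness on $h^p$ in the resulting class \emph{if and only if} $\theta(|x|)$ is in $L^p$ at infinity and
\[
\sum_j w_j^p<\infty\quad(\gamma_p\notin\Z),\qquad\qquad \sum_j\Big(\sum_{k\ge j}w_k\Big)^p<\infty\quad(\gamma_p\in\Z).
\]
The positive part uses only $L^1$ smoothness in one variable, also for $p=1$, while the counterexamples satisfy pointwise estimates. For integer $\gamma_p$ the stronger requirement is the price of using global moments. A truncated form of \eqref{C} characterizes boundedness as soon as $\sum w_j^p<\infty$ and $p<s$, and this summability is again optimal (Theorem~\ref{thm-trunc}).

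For strongly singular operators, Theorem~\ref{thm-strong} gives the corresponding classification of all moduli. For $\omega(t)=t^\delta$ and $\sigma<1$ the exact range is $p_0\le p\le1$. The three problems from \cite{VP} are settled along the way. Boundedness on $H^p$ holds at $p=p_0$ when $\sigma<1$, and it holds for $p=s=1$ (Theorem~\ref{thm-Hp}). The H\"ormander condition does not suffice (Example~\ref{ex-horm}).

We use the telescoping argument of \cite{TW} and \cite[Proposition 3.7]{DLPV1}, but keep the truncated moments at every scale. These are also bounded by the $h^p$ norm, by a multiscale version of the argument in \cite[Proposition 1]{DLPV2}. Conditions for membership in $H^p$ in terms of norms on annuli, with special behavior at integer $\gamma_p$ and at $p=1$, go back to Baernstein and Sawyer \cite{BS}, and kernels with a general modulus were studied by Yabuta \cite{Ya}. The exponent $p_0$ is reached by attaching the image of an atom to a larger ball than the one supporting the atom.

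Section~\ref{sec-not} fixes the notation, and Section~\ref{sec-mol} contains the estimates for truncated moments and molecules. The theorems are stated in Section~\ref{sec-op}, where their positive parts are proved. The counterexamples are in Section~\ref{sec-sharp}.

\section{Notation and definitions}\label{sec-not}

Throughout, $0<p\le1$,
\[
\gamma=\gamma_p=n\Big(\frac1p-1\Big),\qquad N_p=\lfloor\gamma\rfloor,
\]
and $N\ge N_p$ is a fixed integer. The choice in \cite{DLPV1,DLPV2} is $N=N_p$; larger values let us take advantage of smoother kernels. We write
\[
A(z,t)=\{x:\ t\le|x-z|<2t\},\qquad \D=\{2^{-k}:\ k=0,1,2,\dots\}.
\]
The Hardy--Littlewood maximal operator is $M$, and $T^*$ is the transpose of $T$. We fix $\eta\in C_c^\infty(B(0,1))$ with $0\le\eta\le1$ and $\eta=1$ on $B(0,3/4)$.

Let $\phi\in C_c^\infty(B(0,1))$ be nonnegative with integral $1$, let $\phi_t=t^{-n}\phi(\cdot/t)$, and set
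\[
\|f\|_{h^p}=\Big\|\sup_{0<t<1}|\phi_t*f|\Big\|_{L^p},\qquad \|f\|_{H^p}=\Big\|\sup_{t>0}|\phi_t*f|\Big\|_{L^p}.
\]
The $p$-th powers of these quasi-norms are subadditive on series converging in $\mathcal S'$, and $\|f\|_{L^p}\le\|f\|_{h^p}\le\|f\|_{H^p}$ for $f\in L^2$. Let $m^*f(x)$ be the supremum of $|\int f\Phi|$ over all $0<t\le2$ and all $\Phi\in C_c^\infty(B(x,t))$ with $\|\partial^\lambda\Phi\|_\infty\le t^{-n-|\lambda|}$ for $|\lambda|\le N_p+1$. Then (see \cite{Go} and \cite[Lemma 1]{DLPV2})
\begin{equation}\label{grand}
\|m^*f\|_{L^p}\lesssim\|f\|_{h^p},\qquad f\in L^2 .
\end{equation}

\begin{definition}
Let $v\in\{2,\infty\}$. A \emph{$(p,v)$ atom} on $B(z,r)$, $0<r\le1$, is a function $a$ supported in this ball such that $\|a\|_{L^v}\le r^{n/v-n/p}$ and, if $r<1$, $\int a(x)x^\alpha dx=0$ for $|\alpha|\le N$. For atoms of $H^p$ all radii are allowed and the moments always vanish.
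\end{definition}

Atoms have uniformly bounded norms. Every $f\in h^p$ is a sum $\sum\lambda_ja_j$, convergent in $\mathcal S'$, of $(p,\infty)$ atoms with $\sum|\lambda_j|^p\lesssim\|f\|_{h^p}^p$, and likewise for $H^p$; see \cite{Go} and \cite[Chapter III]{St}. (Goldberg's atoms on large balls can be cut into atoms on unit balls.) We call an $L^2$-bounded operator $T$ \emph{bounded on $h^p$} if $\|Tf\|_{h^p}\lesssim\|f\|_{h^p}$ on the dense subspace $L^2\cap h^p$, and similarly for $H^p$. The next lemma is of a well-known kind (compare \cite{MSV}).

\begin{lemma}\label{lem-ext}
If $T$ is linear and bounded on $L^2$, and $\|Ta\|_{h^p}\lesssim1$ for all $(p,\infty)$ atoms, then $T$ is bounded on $h^p$. The same holds for $H^p$.
\end{lemma}

\begin{proof}
Let $f=\sum\lambda_ja_j\in L^2\cap h^p$, let $\Phi\in\mathcal S$, and put $u=T^*\Phi\in L^2$. Since $h^p$ embeds continuously in $\mathcal S'$, we have $|\int au|\le C_\Phi$ for all $(p,\infty)$ atoms. Translates of atoms are atoms, so the same bound holds for $u*\phi_\epsilon$. For fixed $\epsilon$ the test functions $u_{\epsilon,k}=\eta(\cdot/k)(u*\phi_\epsilon)$, $k\ge1$, are bounded in $C^{N+1}$. By Taylor's formula their pairings with atoms are uniformly bounded. In the identity $\int fu_{\epsilon,k}=\sum\lambda_j\int a_ju_{\epsilon,k}$ we let $k\to\infty$ and then $\epsilon\to0$, using $\sum|\lambda_j|<\infty$ and dominated convergence. This gives $Tf=\sum\lambda_jTa_j$ in $\mathcal S'$, and the bound follows. The proof for $H^p$ is identical.
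\end{proof}

\section{Truncated moments and molecules on $h^p$}\label{sec-mol}

\subsection{Truncated moments}

For $g\in L^2(\Rn)$, $z\in\Rn$ and $t>0$ define
\[
\nu_\alpha(g;z,t)=\int g(x)(x-z)^\alpha\,\eta\Big(\frac{x-z}t\Big)dx,\qquad
V(g;z,t)=\sum_{|\alpha|\le N_p}t^{\gamma-|\alpha|}\,|\nu_\alpha(g;z,t)| .
\]

\begin{proposition}\label{prop-lower}
For every $g\in L^2$ and $z\in\Rn$ we have $\sum_{t\in\D}V(g;z,t)^p\lesssim\|g\|_{h^p}^p$.
\end{proposition}

\begin{proof}
If $x\in A(z,t/2)$, a fixed multiple of $t^{-n-|\alpha|}(\cdot-z)^\alpha\eta((\cdot-z)/t)$ is admissible in the definition of $m^*g(x)$, with radius $2t$. Hence $t^{-n/p}V(g;z,t)\lesssim m^*g(x)$. Integrate the $p$-th power over $A(z,t/2)$, sum over these disjoint annuli, and apply \eqref{grand}.
\end{proof}

For the opposite estimate we need to measure the size of $g$ relative to a ball $B(z,R)$. Let $t_j=2^jR$, $E_0=B(z,R)$ and $E_j=A(z,t_{j-1})$ for $j\ge1$, and set
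\begin{equation}\label{sizes}
\varepsilon_j=t_j^{\gamma}\int_{E_j}|g|,\qquad S_j=\int_{B(z,4t_j)}\big[M(g\chi_{E_j})\big]^p,\qquad V_j=V(g;z,t_j).
\end{equation}

\begin{lemma}\label{lem-S}
\textup{(i)} If $1\le s\le\infty$ and $p<s$, then $S_j\lesssim\big(t_j^{n/p-n/s}\|g\|_{L^s(E_j)}\big)^p$. In particular, $S_j\lesssim\varepsilon_j^p$ when $p<1$.

\textup{(ii)} If $p=1$ and $\|g\|_{L^v}\lesssim R^{n/v-n}$ for some $1<v<\infty$, then $S_j\lesssim j\varepsilon_j+2^{-j}$.
\end{lemma}

\begin{proof}
Part (i) follows from H\"older's inequality and the maximal theorem if $s>1$, and from Kolmogorov's inequality if $p<s=1$. For (ii), write $S_j$ as the integral of a distribution function. Estimate it trivially below a level $\lambda_1$, by the weak type $(1,1)$ inequality between $\lambda_1$ and $\lambda_2$, and by the weak type $(v,v)$ inequality above $\lambda_2$. This gives
\[
S_j\lesssim\lambda_1t_j^n+\varepsilon_j\log\frac{\lambda_2}{\lambda_1}+\|g\|_{L^v}^v\,\lambda_2^{1-v}.
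\]
Now take $\lambda_1=2^{-j(n+1)}R^{-n}$ and $\lambda_2=2^{j/(v-1)}R^{-n}$.
\end{proof}

\begin{proposition}\label{prop-upper}
Let $g\in L^2$. If $R=2^{-J}\in\D$, then
\begin{equation}\label{upper}
\|g\|_{h^p}^p\lesssim\sum_{j=0}^\infty S_j+\sum_{j=0}^JV_j^p .
\end{equation}
For any $R>0$ we also have $\|g\|_{H^p}^p\lesssim\sum_{j\ge0}(S_j+V_j^p)$.
\end{proposition}

\begin{proof}
Let $b\in L^1$ be supported in $B(z,t)$. If its moments vanish up to order $N_p$, then
\begin{equation}\label{basic}
\|b\|_{H^p}^p\lesssim\int_{B(z,2t)}(Mb)^p .
\end{equation}
Indeed, $\sup_u|\phi_u*b|\lesssim Mb$ everywhere. For $|x-z|\ge2t$, Taylor's formula gives the bound $t^{N_p+1}|x-z|^{-n-N_p-1}\|b\|_{L^1}$. The $p$-th power of this has integral $\lesssim(t^\gamma\|b\|_{L^1})^p$, which is controlled by the right side of \eqref{basic} since $Mb\gtrsim t^{-n}\|b\|_{L^1}$ on $B(z,t)$. If $t\ge1$, then \eqref{basic} holds for the $h^p$ norm without any moment condition, because $\phi_u*b$ vanishes outside $B(z,2t)$ for $u<1$.

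Put $\eta_j=\eta((\cdot-z)/t_j)$ and $g_j=g(\eta_j-\eta_{j-1})$, where objects with index $-1$ are zero or empty. Then $|g_j|\le|g|\chi_{E_{j-1}\cup E_j}$, so $\int_{B(z,2t_j)}(Mg_j)^p\le S_{j-1}+S_j$. Choose $\zeta_\alpha\in C_c^\infty(B(0,1))$ with $\int\zeta_\alpha(x)x^{\alpha'}dx=\delta_{\alpha\alpha'}$ for $|\alpha|,|\alpha'|\le N_p$, and let
\[
\Pi_j(x)=\sum_{|\alpha|\le N_p}\nu_\alpha(g;z,t_j)\,t_j^{-n-|\alpha|}\,\zeta_\alpha\Big(\frac{x-z}{t_j}\Big).
\]
This function has the same moments as $g\eta_j$ up to order $N_p$, and $\|\Pi_j\|_\infty\lesssim t_j^{-n/p}V_j$. Therefore $b_j=g_j-\Pi_j+\Pi_{j-1}$ is supported in $B(z,t_j)$ and has vanishing moments. By \eqref{basic},
\[
\|b_j\|_{H^p}^p\lesssim S_{j-1}+S_j+V_{j-1}^p+V_j^p .
\]
If $R=2^{-J}$, we write $g=\sum_{j\le J}b_j+\Pi_J+\sum_{j>J}g_j$ in $L^2$. Since $t_j\ge1$ for $j\ge J$, we have $\|\Pi_J\|_{h^p}\lesssim V_J$, and $\|g_j\|_{h^p}^p\lesssim S_{j-1}+S_j$ for $j>J$. This proves \eqref{upper}. Finally, if $\sum V_j^p<\infty$, then $\Pi_j\to0$ uniformly. So $g=\sum_{j\ge0}b_j$ in $\mathcal S'$, which gives the $H^p$ estimate.
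\end{proof}

\subsection{Generalized pre-molecules}

With the notation \eqref{sizes}, let
\[
\tau_j=\sum_{k\ge j}2^{-(k-j)(\gamma-N_p)}\varepsilon_k .
\]
If $\tau_0<\infty$, the moments $\nu_\alpha(g)=\int g(x)(x-z)^\alpha dx$, $|\alpha|\le N_p$, converge absolutely.

\begin{definition}
Let $R=2^{-J}\in\D$. A function $g\in L^2$ is a \emph{generalized pre-molecule} on $B(z,R)$, with constant $C_0$, if
\[
\sum_{j=0}^\infty S_j+\sum_{j=0}^J\tau_j^p\le C_0 .
\]
\end{definition}

For the molecules of \cite{DLPV1} and the pre-molecules of \cite{DLPV2}, both $S_j$ and $\tau_j$ decay geometrically.

\begin{proposition}\label{prop-mol}
\textup{(i)} If $g$ is a generalized pre-molecule on $B(z,2^{-J})$ with constant $C_0$, then
\[
C_0+\|g\|_{h^p}^p\approx C_0+\sum_{|\alpha|<\gamma}|\nu_\alpha(g)|^p+(J+1)\sum_{|\alpha|=\gamma}|\nu_\alpha(g)|^p .
\]
\textup{(ii)} If $g\in L^2$, $R>0$, $\tau_0<\infty$ and $\nu_\alpha(g)=0$ for $|\alpha|\le N_p$, then $\|g\|_{H^p}^p\lesssim\sum_{j\ge0}(S_j+\tau_j^p)$.
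\end{proposition}

\begin{proof}
The function $1-\eta_j$ vanishes on $E_k$ for $k<j$. So for $|\alpha|\le N_p$,
\[
t_j^{\gamma-|\alpha|}\,|\nu_\alpha(g;z,t_j)-\nu_\alpha(g)|\le\sum_{k\ge j}(t_j/t_k)^{\gamma-|\alpha|}\varepsilon_k\le\tau_j .
\]
In the setting of (i), $\sum_{j=0}^Jt_j^{(\gamma-|\alpha|)p}$ is comparable to $1$ if $|\alpha|<\gamma$ and equals $J+1$ if $|\alpha|=\gamma$. Both statements now follow from Propositions~\ref{prop-lower} and~\ref{prop-upper}.
\end{proof}

\section{Continuity of inhomogeneous Calder\'on--Zygmund type operators}\label{sec-op}

A \emph{modulus} is a nondecreasing function $\omega:(0,1]\to(0,\infty)$ such that $\omega(t)/t^{N+1}$ is nonincreasing. We put $\omega(t)=\omega(1)$ for $t>1$, which preserves both properties. From now on $\omega$ is a modulus and $\theta:[1,\infty)\to[0,\infty)$ is nonincreasing.

\begin{definition}\label{def-op}
Let $1\le s\le\infty$, $0<\sigma\le1$, $(1-\sigma)\frac n2\le\beta<\frac n2$ and $\frac1q=\frac12+\frac\beta n$. Let $T$ be linear and bounded from $L^2$ to $L^2$ and from $L^q$ to $L^2$. Suppose it has a kernel $K$, locally integrable off the diagonal, in the sense that $Tf(x)=\int K(x,y)f(y)dy$ for bounded compactly supported $f$ and a.e.\ $x\notin\operatorname{supp}f$. We write $T\in\CZ_s^{\sigma,\beta}(\omega,\theta)$ if the following hold.
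\begin{itemize}
\item[(K1)] For some $s_0\in[1,\infty]$ with $s_0>p$,
\[
\|K(\cdot,y)\|_{L^{s_0}(A(y,t))}\le C\,t^{n/s_0}\theta(t),\qquad y\in\Rn,\ t\ge1 .
\]
\item[(K2)] For every ball $B(z,r)$ with $r<1$ and every $t\ge2r^\sigma$ there is a polynomial $P(x,y)$ in $y$, of degree at most $N$ and with coefficients measurable in $x$, such that
\[
\|K(\cdot,y)-P(\cdot,y)\|_{L^s(A(z,t))}\le C\,t^{n/s-n}\,\omega\big(rt^{-1/\sigma}\big),\qquad y\in B(z,r).
\]
\end{itemize}
For $\sigma=1$ and $\beta=0$ we write $\CZ_s(\omega,\theta)$.
\end{definition}

Condition (K1) holds if $|K(x,y)|\lesssim\theta(|x-y|)$ for $|x-y|\ge1$. Condition (K2) is weakest for $s=1$. The polynomial is subtracted as in \cite{LV}, while \cite{DLPV1} takes $P(x,y)=K(x,z)$. We assume no smoothness in $x$ and no size estimate near the diagonal.

Let $f\in L^2$ be supported in $B(z,r)$, $r\le1$. Minkowski's inequality, applied first to bounded $f$, gives
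\begin{equation}\label{far}
\|Tf\|_{L^{s_0}(A(z,t))}\lesssim t^{n/s_0}\theta(t/2)\|f\|_{L^1},\qquad t\ge2 .
\end{equation}
If moreover $r<1$ and the moments of $f$ vanish up to order $N$, it gives
\begin{equation}\label{near}
\|Tf\|_{L^s(A(z,t))}\lesssim t^{n/s-n}\omega\big(rt^{-1/\sigma}\big)\|f\|_{L^1},\qquad t\ge2r^\sigma .
\end{equation}

The cancellation condition is the following. For every $(p,2)$ atom $a$ on a ball $B=B(z,r)$ with $r<1$, the integrals below converge absolutely and
\begin{equation}\label{C}\tag{C}
\Big|\int Ta(x)(x-z)^\alpha dx\Big|\le C\begin{cases}1&\text{if }|\alpha|<\gamma,\\ [\log(1+1/r)]^{-1/p}&\text{if }|\alpha|=\gamma.\end{cases}
\end{equation}
Let $f=T^*[(\cdot-z)^\alpha]$, and let $P_B^Nf$ be its projection in $L^2(B)$ onto the polynomials of degree at most $N$. By duality, the supremum over $a$ of the left side of \eqref{C} is a constant times $r^{-\gamma}(\fint_B|f-P^N_Bf|^2)^{1/2}$. So for $N=N_p$ this is the Campanato condition of \cite{DLPV1,DLPV2} on small balls, and for $N>N_p$ it is implied by that condition. We write $T^*(x^\alpha)=0$ if $\int x^\alpha Tf=0$, with absolute convergence, whenever $|\alpha|\le N_p$ and $f\in L^2$ has compact support and vanishing moments up to order $N$.

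\subsection{Inhomogeneous Calder\'on--Zygmund operators}

With $w_j=2^{j\gamma}\omega(2^{-j})$, consider the conditions
\begin{equation}\label{decay}
\int_1^\infty\theta(t)^p\,t^{n-1}dt<\infty
\end{equation}
and
\begin{equation}\label{dini}
\sum_{j\ge0}w_j^p<\infty\quad\text{if }\gamma\notin\Z,\qquad\qquad
\sum_{j\ge0}\Big(\sum_{k\ge j}w_k\Big)^p<\infty\quad\text{if }\gamma\in\Z .
\end{equation}

\begin{theorem}\label{thm-main}
Let $0<p\le1$.
\begin{itemize}
\item[(i)] If \eqref{decay} and \eqref{dini} hold, an operator $T\in\CZ_1(\omega,\theta)$ is bounded on $h^p(\Rn)$ if and only if it satisfies \eqref{C}.
\item[(ii)] If \eqref{decay} or \eqref{dini} fails, there is $T\in\CZ_\infty(\omega,\theta)$ with $T^*(x^\alpha)=0$ which is not bounded on $h^p(\Rn)$. Its kernel satisfies \textup{(K1)} with $s_0=\infty$, and
\begin{equation}\label{xsmooth}
|\partial_x^\kappa K(x,y)|\le C_\kappa|x-y|^{-n-|\kappa|}\quad\text{for all multi-indices }\kappa .
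\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
The choice $N=N_p$, $\theta(t)=t^{-n-\mu}$ and $\omega(t)=t^{\min\{\delta,N_p+1\}}$ gives \cite[Theorem 5.3]{DLPV1} and its converse, now including $p=s=1$. Part (ii) excludes $\mu=\gamma$ and $\delta=\gamma$. If $\omega(t)\approx t^\gamma[\log(e/t)]^{-b}$, then \eqref{dini} means $b>1/p$ for $\gamma\notin\Z$, and $b>1+1/p$ for $\gamma\in\Z$. For $p=1$, \eqref{dini} is the log-Dini condition. Its sufficiency for pointwise kernels is due to Ky \cite{Ky}, under a decay assumption stronger than \eqref{decay} by a logarithm.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm-main}\textup{(i)}]
Let $a$ be a $(p,2)$ atom on $B(z,r)$, so that $\|a\|_{L^1}\lesssim r^{-\gamma}$, and let $g=Ta$.

Suppose first that $r=1$, and take $R=1$. The $L^2$ bound gives $S_0+S_1+V_0\lesssim1$. By \eqref{far} and Lemma~\ref{lem-S}(i), $S_j\lesssim2^{jn}\theta(2^{j-2})^p$ for $j\ge2$. This is summable by \eqref{decay}, so $\|g\|_{h^p}\lesssim1$ by \eqref{upper}.

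Now let $r<1$, and choose $R=2^{-J}\in\D$ with $r\le R<2r$. Then $\|g\|_{L^2}\lesssim R^{n/2-n/p}$, whence $\varepsilon_0,\varepsilon_1\lesssim1$. For $j\ge2$, \eqref{near} gives $\varepsilon_j\lesssim(t_j/r)^\gamma\omega(r/t_{j-1})$. Thus $\varepsilon_j\lesssim w_j$ for all $j$.

If $\gamma\in\Z$, then $\sum_j\tau_j^p\lesssim1$ directly by \eqref{dini}. If $\gamma\notin\Z$, then
\[
\sum_j\tau_j^p\le\sum_k\varepsilon_k^p\sum_{j\le k}2^{-(k-j)(\gamma-N_p)p}\lesssim\sum_kw_k^p\lesssim1 .
\]
By Lemma~\ref{lem-S}, $S_j\lesssim w_j^p$ if $p<1$, and $S_j\lesssim jw_j+2^{-j}$ if $p=1$. Both are summable by \eqref{dini}, since $\sum_j\sum_{k\ge j}w_k=\sum_k(k+1)w_k$. Hence $g$ is a generalized pre-molecule on $B(z,R)$, with a constant independent of $a$.

Since $J+1\approx\log(1+1/r)$, Proposition~\ref{prop-mol}(i) shows that $\sup_a\|Ta\|_{h^p}<\infty$ exactly when \eqref{C} holds. Lemma~\ref{lem-ext} finishes the proof.
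\end{proof}

When $\gamma\in\Z$ there are moduli with $\sum w_j^p<\infty$ which violate \eqref{dini}. To treat them we replace \eqref{C} by the requirement that, for all $(p,2)$ atoms $a$ on balls $B(z,r)$ with $r<1$,
\begin{equation}\label{Cstar}\tag{C$^*$}
\sum_{t\in\D,\ t\ge r}V(Ta;z,t)^p\le C .
\end{equation}
This condition involves only the action of $T^*$ on the truncated monomials $(\cdot-z)^\alpha\eta((\cdot-z)/t)$.

\begin{theorem}\label{thm-trunc}
Let $0<p\le1\le s\le\infty$ with $p<s$.
\begin{itemize}
\item[(i)] If \eqref{decay} holds and $\sum w_j^p<\infty$, an operator $T\in\CZ_s(\omega,\theta)$ is bounded on $h^p(\Rn)$ if and only if it satisfies \eqref{Cstar}.
\item[(ii)] If either hypothesis fails, some $T\in\CZ_\infty(\omega,\theta)$ satisfies \eqref{Cstar} and is not even bounded from $h^p(\Rn)$ to $L^p(\Rn)$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of \textup{(i)}]
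Necessity is Proposition~\ref{prop-lower}. For sufficiency, atoms on unit balls are treated as before. For $r<1$ take $R$ as in the previous proof. Lemma~\ref{lem-S}(i) gives $S_0,S_1\lesssim1$ from the $L^2$ bound, and $S_j\lesssim w_j^p$ for $j\ge2$ from \eqref{near}. Now apply \eqref{upper}, \eqref{Cstar} and Lemma~\ref{lem-ext}.
\end{proof}

\begin{remark}\label{rem-conv}
Every Fourier multiplier $T$ with bounded symbol satisfies \eqref{Cstar}. Indeed, for $\Phi=(\cdot-z)^\alpha\eta((\cdot-z)/t)$ we have
\[
\|\partial^\lambda T^*\Phi\|_\infty\lesssim\int|\xi|^{|\lambda|}|\widehat\Phi(\xi)|d\xi\lesssim t^{|\alpha|-|\lambda|},
\]
so Taylor's formula gives $V(Ta;z,t)\lesssim(r/t)^{N+1-\gamma}$. Convolution operators satisfying the hypotheses of Theorem~\ref{thm-trunc}(i) are therefore always bounded on $h^p$.
\end{remark}

\subsection{Strongly singular operators}

Define $\rho\in(0,1]$ by
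\begin{equation}\label{rho}
\rho=1-\frac{\beta}{n/2+\gamma}.
\end{equation}
For a $(p,2)$ atom $a$ on $B(z,r)$, the $L^q$--$L^2$ bound gives
\begin{equation}\label{gain}
\|Ta\|_{L^2}\lesssim\|a\|_{L^q}\lesssim r^{\beta-n/2-\gamma}=(r^\rho)^{n/2-n/p}.
\end{equation}
Thus $Ta$ has the size of an atom on $B(z,r^\rho)$. For $p=1$ we have $\rho\le\sigma$, with equality exactly when $\beta=(1-\sigma)n/2$.

\begin{theorem}\label{thm-strong}
Let $0<p\le1$, $0<\sigma<1$ and $(1-\sigma)\frac n2\le\beta<\frac n2$, and assume \eqref{decay}. Consider the following three cases:
\begin{itemize}
\item[(a)] $p<1$, $\rho<\sigma$, and $\omega(t)\lesssim t^{\delta_p}$ on $(0,1]$, where $\delta_p=\gamma\sigma(1-\rho)/(\sigma-\rho)$;
\item[(b)] $p=1$, $\rho=\sigma$, and $\int_0^1\omega(t)\log(e/t)\,\frac{dt}t<\infty$;
\item[(c)] $p=1$, $\rho<\sigma$, and $\omega(t)\lesssim[\log(e/t)]^{-2}$ on $(0,1]$.
\end{itemize}
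\textup{(i)} In each of these cases, $T\in\CZ_1^{\sigma,\beta}(\omega,\theta)$ is bounded on $h^p(\Rn)$ if and only if it satisfies \eqref{C}.

\noindent\textup{(ii)} In every other case there is $T\in\CZ_\infty^{\sigma,\beta}(\omega,\theta)$ with $T^*(x^\alpha)=0$ which is not bounded on $h^p(\Rn)$. Its kernel satisfies \eqref{xsmooth} and vanishes for $|x-y|\ge1$, and $T^*$ also maps $L^q$ to $L^2$.
\end{theorem}

\begin{remark}\label{rem-p0}
Let $\omega(t)=t^\delta$, with $N$ chosen so that $0<\delta\le N+1$. By \eqref{p0} and \eqref{rho},
\begin{equation}\label{p0equiv}
p\ge p_0\iff\Big(\frac n2+\gamma\Big)\Big(\frac\delta\sigma-\delta\Big)\le\beta\Big(\frac\delta\sigma-\gamma\Big)\iff\delta\Big(1-\frac\rho\sigma\Big)\ge\gamma(1-\rho).
\end{equation}
For $p<1$ this is case (a). Hence the criterion is valid precisely for $p_0\le p\le1$. When $\beta=(1-\sigma)n/2$ we have $p_0=1$, so the endpoint is the whole range.
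\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm-strong}\textup{(i)}]
Atoms on unit balls are handled as in Theorem~\ref{thm-main}. Let $a$ be a $(p,2)$ atom on $B(z,r)$ with $r<1$, let $g=Ta$, and choose $R=2^{-J}\in\D$ with $r^\rho\le R<2r^\rho$. Again $J+1\approx\log(1+1/r)$. By Proposition~\ref{prop-mol}(i) and Lemma~\ref{lem-ext}, it suffices to show that $g$ is a generalized pre-molecule on $B(z,R)$ with a uniform constant.

By \eqref{gain}, $\varepsilon_0,\varepsilon_1\lesssim1$, and Lemma~\ref{lem-S}(ii) applies when $p=1$. For $j\ge2$ we have $t_{j-1}\ge2r^\rho\ge2r^\sigma$, so \eqref{near} gives
\[
\varepsilon_j\lesssim2^{j\gamma}r^{-(1-\rho)\gamma}\,\omega\big(r^{1-\rho/\sigma}2^{-(j-1)/\sigma}\big).
\]

In case (a) the powers of $r$ cancel, and $\varepsilon_j\lesssim2^{-j(\delta_p/\sigma-\gamma)}$. Here $\delta_p/\sigma-\gamma=\gamma(1-\sigma)/(\sigma-\rho)>0$. Thus $\varepsilon_j$, $\tau_j$ and $S_j$ all decay geometrically.

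In case (b), $\varepsilon_j\lesssim\omega(2^{-j})$. Therefore $\sum_j(S_j+\tau_j)\lesssim1+\sum_j(j+1)\omega(2^{-j})<\infty$.

In case (c), $\varepsilon_j\lesssim(J+j)^{-2}$ for $j\ge2$. Hence $\tau_0,\tau_1\lesssim1$ and $\tau_j\lesssim(J+j)^{-1}$ for $j\ge2$, which gives $\sum_{j\le J}\tau_j\lesssim1$. By Lemma~\ref{lem-S}(ii),
\[
\sum_{j\le J+1}S_j\lesssim1+\sum_{2\le j\le J+1}j(J+j)^{-2}\lesssim1 .
\]
For $j\ge J+2$ we use \eqref{far} and $\|a\|_{L^1}\lesssim1$ to get $S_j\lesssim t_j^n\theta(t_j/4)$. These terms have a uniformly bounded sum by \eqref{decay}.
\end{proof}

The argument also applies to $H^p$. We state the result with the more general $L^q$--$L^v$ hypothesis of \cite[Theorem 1.1]{VP}.

\begin{theorem}\label{thm-Hp}
Let $\delta>0$ and $0<\sigma\le1$. Let $T$ be bounded on $L^2$, with a kernel satisfying \textup{(K2)} for $s=1$ and $\omega(t)=t^\delta$. For $r\ge1$ and $t\ge2r$, assume the same estimate with right side $C(r/t)^\delta$. Suppose that one of the following holds:
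\begin{itemize}
\item[(a)] $\sigma=1$ and $n/(n+\delta)<p\le1$;
\item[(b)] $\sigma<1$, $T$ maps $L^q$ boundedly to $L^v$, where $1<v<\infty$, $\frac1q=\frac1v+\frac\beta n$ and $(1-\sigma)\frac n{v'}\le\beta<\frac n{v'}$, and
\[
1\le\frac1p\le\frac1v+\frac{\beta\,(\delta/\sigma+n/v')}{n\,(\delta/\sigma-\delta+\beta)} .
\]
\end{itemize}
Then $T$ is bounded on $H^p(\Rn)$ if and only if $T^*(x^\alpha)=0$.
\end{theorem}

\begin{proof}
In case (a) put $v=2$ and $\rho=1$. In case (b) put $\rho=1-\beta/(n/v'+\gamma)\in(0,1)$. The computation \eqref{p0equiv}, with $n/v'$ in place of $n/2$, then gives $\delta(1-\rho/\sigma)\ge\gamma(1-\rho)$. This forces $\rho\le\sigma$, and also $\gamma<\delta$ because $1-\rho/\sigma<1-\rho$. The same three conclusions hold in case (a).

Let $a$ be a $(p,\infty)$ atom of $H^p$ on $B(z,r)$, and let $g=Ta$. If $r\ge1$, take $R=r$. Then $\|g\|_{L^2}\lesssim R^{n/2-n/p}$ and $\varepsilon_j\lesssim2^{j(\gamma-\delta)}$. If $r<1$, take $R=r^\rho$. As in \eqref{gain}, $\|g\|_{L^v}\lesssim R^{n/v-n/p}$, so $\varepsilon_0,\varepsilon_1\lesssim1$. For $j\ge2$,
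\[
\varepsilon_j\lesssim2^{j(\gamma-\delta/\sigma)}\,r^{\delta(1-\rho/\sigma)-\gamma(1-\rho)}\le2^{j(\gamma-\delta)} .
\]
In both situations $\sum_j(S_j+\tau_j^p)\lesssim1$, by Lemma~\ref{lem-S}. If $T^*(x^\alpha)=0$, then Proposition~\ref{prop-mol}(ii) and Lemma~\ref{lem-ext} give boundedness.

Conversely, let $f\in L^2$ have compact support and vanishing moments up to order $N$. The estimate for large balls shows that $(1+|x|)^{N_p}Tf\in L^1$. If $T$ is bounded on $H^p$, then $Tf\in H^p$, so its moments vanish up to order $N_p$ \cite[Chapter III, \S5.4]{St}.
\end{proof}

\section{Sharpness of the kernel conditions}\label{sec-sharp}

We now prove part (ii) of Theorems~\ref{thm-main}, \ref{thm-trunc} and~\ref{thm-strong}. Let $U=\{0.6<|x|<0.7\}$; its dyadic dilates are disjoint. We fix the following functions:
\begin{itemize}
\item $\psi\in C_c^\infty(B(0,1))$, real, with $\|\psi\|_{L^2}=1$ and vanishing moments up to order $N$;
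\item $G_0\in C_c^\infty(U)$, nonzero, with vanishing moments up to order $N_p$;
\item if $\gamma\in\Z$, a function $G_1\in C_c^\infty(U)$ with $\int G_1(x)x_1^{\gamma}dx=1$ whose other moments of order at most $N_p$ vanish.
\end{itemize}

\subsection{Sums of rank one operators}

Let $\sigma$ and $\beta$ be as in Definition~\ref{def-op}, and $\rho$ as in \eqref{rho}. A \emph{block} consists of a number $0<r\le1/4$ and a function
\[
g(x)=\sum_{t\in\D,\ t\ge r^\rho}c_t\,t^{-n/p}\,G(x/t),
\]
where either $G=G_0$, or $G=G_1$ and $\sum c_t=0$, subject to
\begin{equation}\label{block}
|c_t|\le C\,(t/r)^\gamma\omega\big(rt^{-1/\sigma}\big),\qquad\qquad\sum_t|c_t|^2(r^\rho/t)^{n+2\gamma}\le C .
\end{equation}
The second inequality is automatic for bounded coefficients. The moments of $g$ vanish up to order $N_p$, and
\begin{equation}\label{blocklower}
\|g\|_{L^p}^p\approx\sum_t|c_t|^p,\qquad\qquad
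\|g\|_{h^p}^p\gtrsim\sum_{u\in\D}\Big|\sum_{t\le u}c_t\Big|^p\quad\text{if }G=G_1 .
\end{equation}
The last bound follows from Proposition~\ref{prop-lower} with $z=0$, since $\eta(\cdot/u)$ equals $1$ on $tU$ for $t\le u$ and vanishes there for $t\ge2u$.

\begin{lemma}\label{lem-blocks}
Let $(r_k,g_k)$, $k\ge1$, be blocks with a common constant in \eqref{block}, and let $z_k=10ke_1$. The operator $T$ with kernel
\[
K(x,y)=\sum_kr_k^\gamma\,g_k(x-z_k)\,\psi\Big(\frac{y-z_k}{r_k}\Big)
\]
belongs to $\CZ_\infty^{\sigma,\beta}(\omega,\theta)$ for every $\theta$. The kernel satisfies \eqref{xsmooth} and vanishes for $|x-y|\ge1$. Moreover, $T^*(x^\alpha)=0$, $T^*$ maps $L^q$ to $L^2$, and there are $(p,2)$ atoms $a_k$ with vanishing moments such that $Ta_k=g_k(\cdot-z_k)$.
\end{lemma}

\begin{proof}
Consider one block, centered at the origin. By \eqref{block} and \eqref{rho}, $\|g\|_{L^2}\lesssim r^{\beta-n/2-\gamma}$. Since $q'\ge2$ and all scales are at least $r^\rho$, we also have $\|g\|_{L^{q'}}\lesssim r^{-\rho\beta}\|g\|_{L^2}$. The norms of the corresponding rank one operator from $L^2$ to $L^2$, from $L^q$ to $L^2$ and from $L^2$ to $L^{q'}$ are therefore $O(r^\beta)$, $O(1)$ and $O(r^{(1-\rho)\beta})$. Different blocks act on the disjoint balls $B(z_k,1)$, and $\ell^q\subset\ell^2\subset\ell^{q'}$. So $T$ has all three boundedness properties.

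The moments of $g$ give $T^*(x^\alpha)=0$, and the atom $r^{-n/p}\psi(\cdot/r)$ is mapped to $g$. The kernel of the block is supported where $|y|<r$ and $x\in tU$ for some $t\in\D$ with $t\ge r^\rho\ge r$. There $|x-y|<\min\{2t,1\}$ and
\begin{equation}\label{blockder}
|\partial_x^\kappa\partial_y^\lambda K(x,y)|\lesssim t^{-n-|\kappa|}\,r^{-|\lambda|}\,\omega\big(rt^{-1/\sigma}\big).
\end{equation}
This gives \eqref{xsmooth} and (K1).

To check (K2), take a ball $B'=B(z,r')$ with $r'<1$, a number $t'\ge2(r')^\sigma\ge2r'$, and $x\in A(z,t')$. If $K(x,\cdot)$ vanishes on $B'$, let $P(x,\cdot)=0$. Otherwise exactly one block is involved. Centering it at the origin, we have $x\in tU$ for a single $t$, and $B'$ meets $B(0,r)$. Then $t'\le|x-z|\le2t+r'$, so $t'\le4t$. Let $P(x,\cdot)$ be zero if $r'\ge r$, and the Taylor polynomial of $K(x,\cdot)$ at $z$ of degree $N$ if $r'<r$. By \eqref{blockder} and the two monotonicity properties of $\omega$, for $y\in B'$,
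\[
|K(x,y)-P(x,y)|\lesssim\frac{\omega(rt^{-1/\sigma})}{t^n}\min\Big\{1,\Big(\frac{r'}r\Big)^{N+1}\Big\}
\le\frac{\omega(r't^{-1/\sigma})}{t^n}\lesssim\frac{\omega(r'(t')^{-1/\sigma})}{(t')^n}.\qedhere
\]
\end{proof}

If $\|g_k\|_{h^p}\to\infty$, this operator is bounded neither on $h^p$ nor on $H^p$. It remains to choose the blocks.

\subsection{The modulus of smoothness}

\begin{example}\label{ex-dini}
Suppose either that $\sigma=1$ and $\beta=0$, or that $p=1$ and $\rho=\sigma$. Put $w_j=2^{j\gamma}\omega(2^{-j/\sigma})$, which agrees with the earlier notation when $\sigma=1$. Assume that \eqref{dini} fails for this sequence. For $p=1$ this is the same as the divergence of the integral in Theorem~\ref{thm-strong}(b). For $J\ge2$ let $r=2^{-J/\sigma}$ and $t_j=2^{j-J}$, $0\le j\le J$. The first inequality in \eqref{block} then reads $|c_{t_j}|\le Cw_j$.

If $\sum w_j^p=\infty$, take $G=G_0$ and $c_{t_j}=\min\{1,w_j\}$. By \eqref{blocklower}, $\|g\|_{L^p}\to\infty$ as $J\to\infty$.

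If $\sum w_j^p<\infty$, then $\gamma\in\Z$ and $\sum w_j<\infty$. Take $G=G_1$, $c_{t_j}=w_j$ for $1\le j\le J$, and $c_{t_0}=-\sum_{j=1}^Jw_j$. These coefficients are uniformly bounded, \eqref{block} holds uniformly, and by monotone convergence
\[
\|g\|_{h^p}^p\gtrsim\sum_{j=1}^{J}\Big(\sum_{k=j}^Jw_k\Big)^p\longrightarrow\infty .
\]

For Theorem~\ref{thm-trunc}(ii) we must check that the first of these two operators satisfies \eqref{Cstar} when $\sigma=1$ and $\beta=0$. Let $a$ be a $(p,2)$ atom on $B(z,r')$, $r'<1$, with $Ta\ne0$. It meets a single block, which we center at the origin. With $d=\max\{r,r'\}$ we have $|z|<2d$ and $Ta=\lambda g$, where
\[
|\lambda|=r^\gamma\Big|\int a(y)\psi(y/r)dy\Big|\lesssim(r/r')^\gamma\min\{1,(r'/r)^{N+1}\}\le1 .
\]
Together with the $L^2$-boundedness of $T$, this gives $\|Ta\|_{L^2}\lesssim d^{-n/2-\gamma}$. Hence $V(Ta;z,u)\lesssim(u/d)^{n/2+\gamma}$, and the scales $u<40d$ contribute $O(1)$ to \eqref{Cstar}. If $u\in\D$ and $u\ge40d$, then $\eta((\cdot-z)/u)$ is constant on each $tU$, $t\in\D$. So $V(Ta;z,u)=0$ by the moment conditions on $G_0$.
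\end{example}

\begin{example}\label{ex-power}
Suppose that $\sigma<1$, $p<1$, and case (a) of Theorem~\ref{thm-strong} does not hold. Then $\rho<1$, and
\[
F(r)=r^{-(1-\rho)\gamma}\,\omega\big(r^{1-\rho/\sigma}\big)
\]
is unbounded as $r\to0$. Indeed, $F(r)=r^{-(1-\rho)\gamma}\omega(1)$ if $\rho\ge\sigma$, while $F(r)=\omega(u)/u^{\delta_p}$ with $u=r^{1-\rho/\sigma}$ if $\rho<\sigma$.

Given $k\ge1$, let $\Lambda=2k^{2/n}$. Choose $r\le1/4$ with $\Lambda r^\rho\le1$ and $F(r)\ge k\Lambda^{(N+1)/\sigma}$, and then $t\in\D$ with $\Lambda/2\le t/r^\rho<\Lambda$. We have
\[
(t/r)^\gamma\omega\big(rt^{-1/\sigma}\big)\ge\Lambda^{-(N+1)/\sigma}F(r)\ge k,\qquad k^2(r^\rho/t)^{n+2\gamma}\le1 .
\]
So $G=G_0$ and the single coefficient $c_t=k$ define a block, and $\|g\|_{L^p}\approx k$.
\end{example}

\begin{example}\label{ex-log}
Suppose that $p=1$, $\rho<\sigma$, and case (c) of Theorem~\ref{thm-strong} does not hold. Then $\omega(r)\log^2(1/r)\to\infty$ along a sequence $r\to0$. For such $r$ let $L=\lfloor\frac\rho3\log_2\frac1r\rfloor$ and $G=G_1$, and put
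\[
c_{2^{-i}}=\omega(r)\quad(2L<i\le3L),\qquad c_{2^{-i}}=-\omega(r)\quad(0<i\le L),
\]
with all other coefficients zero. Since $\omega(rt^{-1/\sigma})\ge\omega(r)$ for $t\le1$, this is a block. The partial sums in \eqref{blocklower} equal $L\omega(r)$ at $u=2^{-i}$ for $L<i\le2L$. Thus $\|g\|_{h^1}\gtrsim L^2\omega(r)\to\infty$.
\end{example}

\begin{remark}
The kernels in Lemma~\ref{lem-blocks} trivially satisfy the large ball hypothesis of Theorem~\ref{thm-Hp}. So the range of $p$ there is optimal in case (a), and in case (b) with $v=2$. If $\omega(t)=t^\delta$ with $\delta\le1$, the proof of (K2) above works with polynomials of degree $0$. The range therefore remains optimal under pointwise H\"older estimates on $K(x,y)-K(x,z)$ for $|y-z|<1$.
\end{remark}

\begin{example}\label{ex-horm}
Let $p=1$ and $\omega\equiv1$, with any $\sigma$ and $\beta$ as in Definition~\ref{def-op}. Take $G=G_1$, $r^\rho=2^{-J}$, $c_{2^{-J}}=1$, $c_1=-1$, and no other coefficients. Then $\|g\|_{L^1}\lesssim1$, while $\|g\|_{h^1}\gtrsim J$. The resulting kernel satisfies
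\[
\sup_y\int|K(x,y)|dx+\sup_x\int|K(x,y)|dy<\infty,
\]
and hence the H\"ormander condition
\[
\int_{|x-z|\ge2|y-z|^\sigma}\big(|K(x,y)-K(x,z)|+|K(y,x)-K(z,x)|\big)dx\le C .
\]
Both $T$ and $T^*$ map $L^2$ and $L^q$ to $L^2$, and $T1=T^*1=0$. Nevertheless, $T$ is bounded neither on $h^1$ nor on $H^1$.
\end{example}

\subsection{The decay at infinity}

\begin{example}\label{ex-decay}
Let $\sigma=1$ and $\beta=0$, and suppose that \eqref{decay} fails, so that $\sum_j2^{jn}\theta(2^j)^p=\infty$. Let $T$ be convolution with
\[
k=\sum_{j\ge1}k_j,\qquad k_j(x)=c_j2^{-jn}G_0(2^{-j}x),\qquad c_j=\min\{1,2^{jn}\theta(2^j)\}.
\]
Since $\widehat{G_0}(0)=0$, the sum $\sum_j|\widehat{G_0}(2^j\xi)|$ is bounded, and $T$ is bounded on $L^2$. We have $|k(x)|\lesssim\theta(|x|)$ for $|x|\ge1$, and $|\partial^\kappa k(x)|\lesssim|x|^{-n-|\kappa|}$ for all $\kappa$. As $t^{N+1}\lesssim\omega(t)$ on $(0,1]$, Taylor's formula shows that $T\in\CZ_\infty(\omega,\theta)$.

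Condition \eqref{Cstar} holds by Remark~\ref{rem-conv}. Let $f\in L^2$ have compact support and vanishing moments up to order $N$. Then $k_j*f$ is $O(2^{-j(n+N+1)})$, is supported in $\{|x|\le C2^j\}$, and has vanishing moments up to order $N$. Summing over $j$ gives $T^*(x^\alpha)=0$.

On the other hand, for large $j$ and $x\in2^jU$ we have $T\phi(x)=c_j2^{-jn}\big(G_0(2^{-j}x)+O(2^{-j})\big)$. Therefore
\[
\int_{2^jU}|T\phi|^p\gtrsim c_j^p\,2^{jn(1-p)}\ge\min\{1,2^{jn}\theta(2^j)^p\}.
\]
So $T\phi\notin L^p$, although $\phi\in h^p$.
\end{example}

Examples~\ref{ex-dini} and~\ref{ex-decay} prove Theorems~\ref{thm-main}(ii) and~\ref{thm-trunc}(ii). Examples~\ref{ex-dini}, \ref{ex-power} and~\ref{ex-log} prove Theorem~\ref{thm-strong}(ii). In that theorem \eqref{decay} is a standing assumption, and we do not claim that it is optimal when $\sigma<1$.

\end{document}
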